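\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\cc{{\mathrm{c}}}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}

\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\Tc{T_{\mathrm{cov}}}
\newcommand\Tf{T_{\mathrm{fac}}}

\begin{document}
\title{The hitting time of $F$-factors for all strictly 1-balanced graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heckel, Kaufmann, M\"uller and Pasch showed that, with high probability, the random graph
process acquires a $K_r$-factor as soon as every vertex lies in a copy of $K_r$. We prove the
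corresponding statement for every strictly 1-balanced graph or uniform hypergraph. We also show
that, for $p$ bounded away from $1$, the copies of $K_r$ in $G(n,p)$ can be made to contain a
binomial random hypergraph of asymptotically the same density exactly when $p=o(n^{-2/(r+1)})$.
Both results come from one coupling, which compares general up-sets rather than single copies,
using the correlation argument of Riordan and Warnke.
\end{abstract}

Let $F$ be a fixed $u$-uniform hypergraph, $u\ge 2$, with $s\ge 2$ edges and $r$ vertices, none
of them isolated. We say `graph' for `$u$-uniform hypergraph', and identify a graph $J$ with
its edge set. Thus $|J|$ is the number of edges, and two graphs \emph{meet} if they share an edge.
We write $v(J)$ for the number of vertices in the edges of $J$. The graph $F$ is
\emph{strictly 1-balanced} if
\begin{equation}\label{bal}
 \emptyset\ne I\subsetneq F \implies \frac{|I|}{v(I)-1}<\frac{s}{r-1}.
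\end{equation}
Such a graph is connected. Examples include cycles, complete graphs and loose hypergraph cycles.
An \emph{$F$-factor} is a set of copies of $F$ whose vertex sets partition the vertex set
$[n]=\{1,\ldots,n\}$.

Give each possible edge $e$ on $[n]$ an independent uniform arrival time $t_e\in[0,1]$, so that
$G_p=\{e:t_e\le p\}$ is the binomial random graph $G(n,p)$. Let $\Tc$ be the least $p$ for which
every vertex lies in a copy of $F$ in $G_p$. When $r$ divides $n$, let $\Tf\ge\Tc$ be the least
$p$ for which $G_p$ has an $F$-factor. Write $M=\binom{n-1}{r-1}r!/|\mathrm{Aut}(F)|$ for the
number of possible copies of $F$ through a given vertex, and define $p_x$ by
\[
 Mp_x^s=\log n+x.
\]
An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}\label{th1}
Let $F$ be strictly 1-balanced, and let $n\to\infty$ through multiples of $r$. Then whp $\Tf=\Tc$.
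Moreover, $\Pr(\Tf\le p_x)\to\exp(-e^{-x})$ for every fixed real $x$.
\end{theorem}

Our second result concerns the comparison that underlies the first. Let $\cF$ be the set of all
possible copies of $F$ on $[n]$, and $\cF(J)$ the set of those contained in $J$. Let $\cH_\pi$
contain each member of $\cF$ independently with probability $\pi$, and let $Y=Y_\pi$ be the
union of the copies in $\cH_\pi$.

\begin{theorem}\label{th2}
Let $u=2$ and $F=K_r$, $r\ge3$, and let $p=p(n)>0$ be bounded away from $1$. There exist
$\pi\sim p^{\binom r2}$ and a coupling in which whp $Y_\pi\subseteq G(n,p)$ if and only if
$p=o(n^{-2/(r+1)})$.
\end{theorem}

Ruci\'nski~\cite{Ruc} conjectured that, for strictly 1-balanced graphs, factors appear at the
threshold for covering all vertices. Johansson, Kahn and Vu~\cite{JKV} proved this up to a
constant factor. Kahn~\cite{Kahn} then settled Shamir's problem in the following form, which we
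shall use: for fixed $r\ge3$ and $n$ divisible by $r$, whp the random $r$-uniform hypergraph
process has a perfect matching as soon as it has no isolated vertex. To transfer such results
to cliques, Riordan~\cite{Rio} ($r\ge4$) and Heckel~\cite{Heckel} ($r=3$) constructed the
coupling in Theorem~\ref{th2} for $p\le n^{-2/r+\eps}$, with some small $\eps=\eps(r)>0$.
Riordan also treated complete hypergraphs and a restricted class of `nice' $F$. Theorem~\ref{th1} was
proved for complete $F$ by Heckel, Kaufmann, M\"uller and Pasch~\cite{HKMP}, and for nice $F$
by Burghart, Kaufmann, M\"uller and Pasch~\cite{BKMP}, who left the general strictly 1-balanced
case open. For $u=2$, Burghart, Heckel, Kaufmann, M\"uller and Pasch~\cite{BHKMP} found the
sharp threshold for all strictly 1-balanced $F$. For general strictly 1-balanced hypergraphs,
to our knowledge even the sharp threshold is new.

Our starting point is Riordan and Warnke's proof~\cite{RW} of the Janson inequalities for
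general up-sets (increasing events). Its key step can be put as follows. If $A$ is an up-set
in a product space, $D$ and $R$ are down-sets, and $A$ is independent of $R$, then Harris's
Lemma~\cite{Harris}, applied to the up-set $A\cap D^\cc$, gives
\begin{equation}\label{key}
 \Pr(A\cap D\cap R)=\Pr(A)\Pr(R)-\Pr(A\cap D^\cc\cap R)\ge\Pr(A\cap D)\Pr(R).
\end{equation}
Riordan's coupling tests one copy of $F$ at a time, using an estimate of this kind. It runs into
trouble when copies already accepted combine to form one already rejected; in~\cite{Heckel,BHKMP}
certain small configurations are therefore dealt with first. We keep the sequential scheme, but
test the non-principal up-sets `this whole graph is covered by members of $\cH_\pi$', starting
with the largest graphs. This removes the conflict for all $F$ at once.

Call a graph a \emph{clump} if it is the union of a non-empty sequence of copies of $F$, each
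after the first meeting an earlier one. (For cliques a similar notion is used
in~\cite{BGP}.) If $S$ is a clump, and a graph $U$ meets $S$ but does not contain it, then
\begin{equation}\label{cross}
 \hbox{some $L\in\cF(S)$ meets $U$ and is not contained in $U$.}
\end{equation}
The union of two clumps that meet is a clump. So the maximal clumps in $Y$ partition $Y$,
and each copy of $F$ in $Y$ lies in one of them. For a clump $S$, let $B_S$ be the event that
every edge of $S$ lies in a member of $\cH_\pi\cap\cF(S)$. This is an up-set, it implies that
$S\subseteq Y$, and it holds if $S$ is a maximal clump in $Y$. For $e\in Y$ set
\[
 Q(e)=\sum_{L\in\cF:\ e\in L,\ L\not\subseteq Y}p^{|L\setminus Y|}.
\]

\begin{lemma}\label{couple}
Let $0<p\le1/2$ and $\eta\ge0$. Call a clump $S$ \emph{light} if
$\Pr(B_S)\le(pe^{-2\eta})^{|S|}$, and \emph{heavy} otherwise. Let $\cX$ contain each heavy
clump $S$ independently with probability $\Pr(B_S)$. Then $G=G(n,p)$, $\cX$ and $\cH_\pi$ can be
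coupled, with $G$ and $\cX$ independent, so that the following holds. Whenever $Q(e)\le\eta$
for all $e\in Y$, every light maximal clump in $Y$ is contained in $G$, and every heavy one
belongs to $\cX$.
\end{lemma}

\begin{proof}
List all possible clumps as $S_1,S_2,\ldots$, with $|S_1|\ge|S_2|\ge\cdots$. We ask a sequence
of questions about $\cH_\pi$. At step $j$, let $P_j$ be the union of the clumps that have
received the answer `yes' so far. If $S_j$ meets $P_j$ we skip it. Otherwise we ask whether
$B_{S_j}$ holds.

By induction, the clumps receiving `yes' are exactly the maximal clumps in $Y$. Indeed, a maximal
clump does not meet the earlier ones, so it is not skipped. Any other clump in $Y$ is contained
in a larger maximal clump, so it is skipped.

Fix a possible sequence of answers before step $j$, such that $S_j$ is not skipped, and let
$\beta_j$ be the conditional probability of `yes'. Condition further on $\cH_\pi\cap\cF(P_j)$.
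This determines the positive answers and is independent of $B_{S_j}$, while the negative answers
define a down-set. Harris's Lemma therefore gives
\begin{equation}\label{beta}
 \beta_j\le\Pr(B_{S_j}).
\end{equation}
Let $\cC_j$ be the set of copies that meet $S_j$ but are not contained in it. Call step $j$
\emph{safe} if $S_j$ is light, no member of $\cC_j$ is contained in $P_j\cup S_j$, and
\begin{equation}\label{safe}
 \sum_{L\in\cC_j}p^{|L\setminus(P_j\cup S_j)|}\le\eta|S_j|.
\end{equation}
Whether a step is safe is determined by the earlier answers.

We now simulate the answers using $G$ and independent uniform random variables $\xi_j\in[0,1]$.
Put a heavy clump $S_j$ into $\cX$ if $\xi_j\le\Pr(B_{S_j})$. At a step that is not skipped,
answer as follows. If the step is unsafe, say `yes' if and only if $\xi_j\le\beta_j$. If it is
safe, let $\alpha_j$ be the probability that $S_j\subseteq G$ given the simulated answers so far,
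and say `yes' if and only if $S_j\subseteq G$ and $\xi_j\le\beta_j/\alpha_j$. By \eqref{beta},
the answers have the right distribution provided that at every safe step
\begin{equation}\label{alpha}
 \alpha_j\ge(pe^{-2\eta})^{|S_j|}.
\end{equation}

To prove \eqref{alpha}, condition on $\xi_1,\ldots,\xi_{j-1}$ as well as on the answers. All we
then know about $G$ is that it contains a certain subgraph of $P_j$, and that it contains none of
the clumps $S_i$, $i\in N$, for a certain $N\subseteq[j-1]$. Work in the product space in which
the edges of that subgraph are always present. Let $A=\{S_j\subseteq G\}$. Let $D$ be the event
that $S_i\not\subseteq G$ for all $i\in N$ such that $S_i$ meets $S_j$, and $R$ the corresponding
event for the other $i\in N$. Then $A$ is independent of $R$, so \eqref{key} gives
\[
 \Pr(A\mid D\cap R)\ge\Pr(A\cap D\cap R)/\Pr(R)\ge\Pr(A\cap D).
\]
Our ordering ensures that no $S_i$ with $i<j$ is contained in $S_j$. Hence, by \eqref{cross}, if
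$D$ fails then $G$ contains $L\setminus(P_j\cup S_j)$ for some $L\in\cC_j$. These sets are non-empty
and avoid $P_j\cup S_j$. Using Harris's Lemma, \eqref{safe} and the bound $1-y\ge e^{-2y}$ for
$0\le y\le1/2$, we obtain
\[
 \Pr(A\cap D)\ge p^{|S_j|}\prod_{L\in\cC_j}\bigl(1-p^{|L\setminus(P_j\cup S_j)|}\bigr)
 \ge(pe^{-2\eta})^{|S_j|},
\]
which proves \eqref{alpha}.

Finally, sample $\cH_\pi$ from its conditional distribution given all the answers. Let $S_j$ be a
maximal clump in $Y$. If it is heavy then $\xi_j\le\beta_j$, so $S_j\in\cX$ by \eqref{beta}.
Suppose that it is light. By maximality no member of $\cC_j$ is contained in
$Y\supseteq P_j\cup S_j$, so the sum in \eqref{safe} is at most $\sum_{e\in S_j}Q(e)$. Thus, if
$Q\le\eta$ on $Y$, step $j$ was safe and $S_j\subseteq G$.
\end{proof}

To apply the lemma we need some moment estimates for $Y$, of a standard type. From now on $n$ is
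large and $\pi\le p^s$. Call a graph \emph{small} if it has at most $\log^2n$ edges. For a
non-empty graph $I$ let
\[
 w(I)=p^{s-|I|}\,|\{L\in\cF:L\supseteq I\}|.
\]
In both applications there will be some $\gamma\le1$ such that
\begin{equation}\label{gamma}
 \sum_{I:\ e\in I\subseteq U,\ |I|<s}w(I)\le\gamma
 \hbox{\quad for every small $U$ and every $e\in U$.}
\end{equation}
In particular $w(I)\le1$ for all $I$. If $J\subseteq Y$, then $J$ can be partitioned into
non-empty parts contained in distinct members of $\cH_\pi$. So
$\Pr(J\subseteq Y)\le p^{|J|}\sum\prod_I w(I)$, where the sum is over all partitions of $J$ and
the product over the parts. The sum has at most $|J|^{|J|}$ terms, and is also at most
$\prod_{\emptyset\ne I\subseteq J}(1+w(I))$. Hence \eqref{gamma} implies that, for small $J$,
\begin{equation}\label{sp}
 \Pr(J\subseteq Y)\le p^{|J|}\min\bigl\{(\log n)^{2|J|},\ 2^{|\cF(J)|}e^{|J|}\bigr\}.
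\end{equation}

\begin{lemma}\label{typ}
Suppose that \eqref{gamma} holds, that $1\le\kappa\le1/p$, and that $\cE$ is an event holding
whp such that
\begin{equation}\label{kappa}
 \Pr(\cE\cap\{J\subseteq Y\})\le(\kappa p)^{|J|}\hbox{\quad for every small $J$.}
\end{equation}
Set $\eta=e^{u+1}(2\kappa)^s\gamma$. Then whp $Q(e)\le\eta$ for all $e\in Y$. Moreover, if
$1\le k\le\log n$ and $n^r\eta^k\to0$, then whp every clump in $Y$ has at most $sk$ edges.
\end{lemma}

\begin{proof}
For $e\in Y$, taking $J=L\cap Y$ shows that $Q(e)$ is at most
\[
 Q'(e)=\sum_{L\in\cF}\ \sum_{J:\ e\in J\subsetneq L}p^{s-|J|}\,1_{\{J\setminus\{e\}\subseteq Y\}}.
\]
Fix any possible edge $e$ and let $h=\lceil\log n\rceil$. Expanding the power and using
\eqref{kappa},
\[
 \E\bigl(1_\cE\,Q'(e)^h\bigr)\le\sum_{(L_1,J_1),\ldots,(L_h,J_h)}\
 \prod_{i=1}^h p^{s-|J_i|}(\kappa p)^{|J_i\setminus U_{i-1}|},
\]
where $U_i=\{e\}\cup J_1\cup\cdots\cup J_i$ is small. The $i$th factor is at most
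$\kappa^sp^{s-|I|}$ with $I=J_i\cap U_{i-1}$, and given $I$ and $L_i$ there are at most $2^s$
choices for $J_i$. Summing over the pairs from last to first, \eqref{gamma} bounds the total by
$((2\kappa)^s\gamma)^h$. By Markov's inequality, $\Pr(\cE\cap\{Q'(e)>\eta\})\le n^{-u-1}$, and a
union bound over $e$ gives the first statement.

We may explore a clump $S$ as follows. Start with any copy $U_0\in\cF(S)$, and list its edges.
At step $i$, take the first listed edge $e_i$ lying in a copy $L_i\in\cF(S)$ with
$L_i\not\subseteq U_{i-1}$, set $U_i=U_{i-1}\cup L_i$, and append the new edges to the list.
(Each batch of edges is listed in lexicographic order.) By \eqref{cross} this continues until
$U_i=S$, so there are at least $k$ steps if $|S|>sk$. The positions of $e_1,\ldots,e_k$ in the
list form a non-decreasing sequence in $[sk]$, and there are at most $2^{(s+1)k}$ such sequences.
Given $U_{i-1}$ and $e_i$, the sum of $(\kappa p)^{|L_i\setminus U_{i-1}|}$ over the possible
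$L_i$ is at most $\kappa^s\gamma$, by \eqref{gamma}. Applying \eqref{kappa} to $U_k$, the
probability that $\cE$ holds and $Y$ contains a clump with more than $sk$ edges is therefore at
most $n^r(2^{s+1}\kappa^s\gamma)^k\le n^r\eta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Every edge probability $p$ considered below satisfies $Mp^s\le2\log n$. If $I$ is a non-empty
proper subgraph of a copy of $F$, then
\[
 w(I)=O\bigl(n^{r-v(I)}p^{s-|I|}\bigr)\le n^{|I|(r-1)/s-(v(I)-1)+o(1)}.
\]
A small graph has at most $(\log n)^{2s}$ subgraphs with fewer than $s$ edges. So, by \eqref{bal},
there is a constant $\delta>0$ such that \eqref{gamma} holds with $\gamma=n^{-2\delta}$.
In particular, for each $L\in\cF$,
\begin{equation}\label{near}
 \sum_{L'\in\cF:\ L'\ne L,\ L'\cap L\ne\emptyset}p^{|L'\setminus L|}\le s\gamma.
\end{equation}
Consider any family of copies, and let $\mu$ be the expected number of them in $G(n,p)$.
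Janson's inequality~\cite{JLR,RW} bounds the probability that none is present by
$e^{-\mu+\Delta/2}$, where $\Delta$ is the sum of $p^{|L\cup L'|}$ over ordered pairs of distinct
members that meet. Thus \eqref{near} gives
\begin{equation}\label{jan}
 \Pr(\hbox{no member of the family is present})\le e^{-(1-s\gamma)\mu}.
\end{equation}

We first claim that, for fixed $x$,
\begin{equation}\label{aim}
 Mp^s=\log n+x+o(1)\implies
 \Pr(G(n,p)\hbox{ has an $F$-factor})\ge\exp(-e^{-x})-o(1).
\end{equation}
Set $p_0=(1-2/\log^2n)p$, and apply the two lemmas with $p_0$ in place of $p$. By \eqref{sp} we may
take $\cE$ to be the whole space and $\kappa=\log^2n$, so $\eta\le n^{-\delta}$. Choose
$\pi=(p_0e^{-2\eta})^s$, so that single copies of $F$ are light and $M\pi=\log n+x+o(1)$. By
Lemma~\ref{typ}, whp $Q\le\eta$ on $Y$ and every clump in $Y$ has at most
$b=s\lceil(r+1)/\delta\rceil$ edges.

Call a family of copies \emph{good} if some subfamily is an $F$-factor. The vertex sets of the
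members of $\cH_\pi$ form a binomial random $r$-uniform hypergraph, where $r\ge3$ since $s\ge2$.
By Harris's Lemma, it has no isolated vertex with probability at least
$(1-(1-\pi)^M)^n\to\exp(-e^{-x})$. By Kahn's theorem, $\cH_\pi$ is good with probability at
least $\exp(-e^{-x})-o(1)$. Let $G=G(n,p_0)$, and let $\cX'$ consist of the members of $\cX$ with at
most $b$ edges. Since each member of $\cH_\pi$ lies in a maximal clump, Lemma~\ref{couple} shows that
\begin{equation}\label{e1}
 \Pr\Bigl(\cF(G)\cup\bigcup_{S\in\cX'}\cF(S)\hbox{ is good}\Bigr)\ge\exp(-e^{-x})-o(1),
\end{equation}
with $\cX'$ independent of $G$.

Next we check that $\cX'$ has few members. Suppose that a clump $S$ is the union of $k\ge2$
distinct copies. As $S$ is connected, these can be ordered $L_1,\ldots,L_k$ so that each after the
first shares a vertex with the union of its predecessors. Suppose that each shares exactly one.
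Then the $L_i$ are edge-disjoint. By \eqref{cross}, some $L\in\cF(S)$ other than $L_1$ meets
$L_1$. The non-empty graphs $I_i=L\cap L_i$ are proper subgraphs that partition $L$, and each
shares at most one vertex with the union of the earlier ones. Hence, by \eqref{bal},
\[
 r-1=v(L)-1\ge\sum_i(v(I_i)-1)>\frac{r-1}{s}\sum_i|I_i|=r-1,
\]
a contradiction. So $v(S)\le k(r-1)$. A union bound over the families of copies covering a heavy
clump now gives
\[
 \E|\cX'|\le\sum_{2\le k\le2^b}O\bigl(n^{k(r-1)}\pi^k\bigr)\le(\log n)^{O(1)}.
\]

If there are no heavy clumps with at most $b$ edges, then \eqref{aim} follows from \eqref{e1}.
Otherwise, give each such clump $S$ the weight $-\log(1-\Pr(B_S))\sim\Pr(B_S)$. Let $\Lambda$ be
the total weight, and let $X_1,X_2,\ldots$ be independent clumps chosen with probabilities
proportional to the weights. Then $\cX'$ has the distribution of $\{X_1,\ldots,X_N\}$, where $N$
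is Poisson with mean $\Lambda$. Whp $N\le m=\lceil(\Lambda+1)\log n\rceil$, so \eqref{e1} remains
true with $\{X_1,\ldots,X_m\}$ in place of $\cX'$. Note that $m\le(\log n)^{O(1)}$.

We exchange the $X_i$, one at a time, for sparse random graphs. (Exchanges of this kind go back
to Friedgut~\cite{Fri}.) Let $\cM$ be a uniformly random set of $b$ vertex-disjoint copies of $F$.
Fix any family $\cC\subseteq\cF$, and set
\[
 y=\Pr(\cC\cup\cM\hbox{ is good})\hbox{\quad and\quad}z=\Pr(\cC\cup\cF(X_1)\hbox{ is good}).
\]
An $F$-factor uses a vertex-disjoint subfamily of $\cF(X_1)$. There are at most $C=2^{2^b}$ such
subfamilies, each with at most $b$ members. Applying a uniformly random permutation of $[n]$
preserves the distribution of $X_1$, and gives each of these the distribution of a subfamily of $\cM$.
Hence $z\le Cy$.

Now let $p'=p_0/(m\log^3n)$. Splitting $[n]$ into $b$ nearly equal parts and applying \eqref{jan}
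in each, with $\mu=n^{1+o(1)}$, we see that $G(n,p')$ contains $b$ vertex-disjoint copies of $F$
with probability at least $1/2$. Given that it does, by symmetry a uniformly chosen such set has
the distribution of $\cM$. So if we add to $\cC$ the copies of $F$ in $h=\lceil\log n\rceil$
independent graphs $G(n,p')$, the resulting family is good with probability at least
\[
 1-(1-y/2)^h\ge1-e^{-zh/(2C)}\ge z\bigl(1-e^{-h/(2C)}\bigr)\ge z-n^{-1/(2C)},
\]
using concavity for the second step. Apply this to $X_1,\ldots,X_m$ in turn, each time
conditioning on everything else to define $\cC$. The total loss in probability is
$mn^{-1/(2C)}=o(1)$. The union of $G$ and the $mh$ new graphs is a binomial random graph with edge
probability at most $p_0+mhp'\le p$. This proves \eqref{aim}.

It remains to pass to hitting times. Fix $x_1<x_2$. For a copy $L$ let $t_L=\max_{e\in L}t_e$,
so $\Pr(t_L\le p)=p^s$. For a vertex $v$ of $L$, let $E_{v,L}$ be the event that
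$p_{x_1}\le t_L\le p_{x_2}$, that $L$ is the only copy through $v$ in $G_{t_L}$, and that deleting
the vertices of $L$ from $G_{t_L}$ leaves a graph with an $F$-factor. On this event $\Tc=\Tf=t_L$.
Thus both assertions of the theorem will follow once we show that
\begin{equation}\label{aim2}
 \Pr\Bigl(\bigcup_{v,L}E_{v,L}\Bigr)\ge\exp(-e^{-x_2})-\exp(-e^{-x_1})-o(1).
\end{equation}

Let $W\subseteq[n]$ have at least $n-2r$ vertices. For $v\notin W$, let $D_v$ be the down-set
that $G_{p_x}$ has no copy through $v$ with all its other vertices in $W$. The expected number of
such copies is $\log n+x+o(1)$. Harris's Lemma and \eqref{jan} give, for distinct $v,v'\notin W$,
\begin{equation}\label{e2}
 \Pr(D_v)\ge(1-o(1))\frac{e^{-x}}n\hbox{\quad and\quad}
 \Pr(D_v\cap D_{v'})\le(1+o(1))\frac{e^{-2x}}{n^2}.
\end{equation}
Let $Z$ be the conditional probability of $D_v$ given the subgraph of $G_{p_x}$ induced by $W$.
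Given this subgraph, $D_v$ and $D_{v'}$ are independent and equally likely, so
$\E Z^2=\Pr(D_v\cap D_{v'})$. Hence \eqref{e2} shows that $nZ\to e^{-x}$ in $L^2$.

Fix $v$ and $L$, take $W$ to be the set of vertices outside $L$, and condition on $t_L=p_x$. This
does not affect the edges outside $L$. Let $A$ be the event that $W$ induces a graph with an
$F$-factor in $G_{p_x}$. By \eqref{aim}, with $n-r$ vertices,
\[
 n\Pr(A\cap D_v)=\E(1_A\,nZ)\ge e^{-x}\exp(-e^{-x})-o(1).
\]
Let $B$ be the up-set that $G_{p_x}$ contains a copy other than $L$ with at least two vertices in
$L$. By \eqref{near}, $\Pr(B)\le s\gamma+O(n^{r-2}p_x^s)=o(1)$, so Harris's Lemma gives
$\Pr(D_v\cap B)=o(1/n)$. For $x\in[x_1,x_2]$, the event $A\cap D_v\cap B^\cc$ implies $E_{v,L}$.
There are $nM$ pairs $(v,L)$, and $d(p_x^s)=dx/M$. By Fatou's Lemma it follows that
\begin{equation}\label{e3}
 \sum_{v,L}\Pr(E_{v,L})\ge\int_{x_1}^{x_2}e^{-x}\exp(-e^{-x})\,dx-o(1).
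\end{equation}

Suppose that $E_{v,L}$ and $E_{v',L'}$ both hold, with $(v,L)\ne(v',L')$. Then $t_L=t_{L'}$, so
$v\ne v'$ and, almost surely, $L$ and $L'$ meet (they may be equal). Moreover
$L\cup L'\subseteq G_{p_{x_2}}$, and $D_v\cap D_{v'}$ holds with $x=x_1$ and with $W$ the set of
vertices outside $L\cup L'$. These last two events depend on disjoint sets of edges. By
\eqref{near} and \eqref{e2}, the sum of $\Pr(E_{v,L}\cap E_{v',L'})$ over all distinct pairs is
therefore $O(|\cF|p_{x_2}^sn^{-2})=O(n^{-1}\log n)$. Subtracting this from \eqref{e3} gives
\eqref{aim2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $s=\binom r2$. Set $c=n^{r-2}p^{s-1}=(np^{(r+1)/2})^{r-2}$, so the condition on $p$ says
that $c\to0$. Suppose first that it holds. We shall choose $\pi$ so that whp every maximal clump
in $Y$ is light.

A single edge $I$ has $w(I)\le c$. Any other non-empty proper subgraph $I$ of a clique has
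$v=v(I)\ge3$. If $v=r$ then $w(I)\le p$, and otherwise
\[
 w(I)\le n^{r-v}p^{\binom r2-\binom v2}\le n^{-(r-v)(v-2)/(r+1)}.
\]
In both cases $w(I)\le n^{-1/(r+1)}$. So \eqref{gamma} holds with $\gamma=c+n^{-1/(r+2)}$.

Let $a=\max\{3,r-1\}$, noting that $2a>r+1$. Let $\cE$ be the event that every non-empty small
$J\subseteq Y$ has $|J|<a\,v(J)$. By the first bound in \eqref{sp},
\[
 \Pr(\cE^\cc)\le\sum_{1\le v\le(\log^2n)/a}n^vv^{2av}(p\log^2n)^{av}
 \le\sum_{v\ge1}\bigl(np^a(\log n)^{6a}\bigr)^v=o(1).
\]
If $\cE$ holds and $J\subseteq Y$ is small, then we can dismantle $J$ by repeatedly deleting a
vertex of degree less than $2a$. Consequently
\begin{equation}\label{e4}
 |\cF(J)|\le2^{2a}v(J)\le2^{2a+1}|J|.
\end{equation}
By the second bound in \eqref{sp}, \eqref{kappa} thus holds for a constant $\kappa=\kappa(r)$.
Apply Lemma~\ref{typ}, in which $\eta=O(\gamma)=o(1)$, with
$k=\lceil\log n/\sqrt{\log(1/\eta)}\,\rceil=o(\log n)$. Whp $Q\le\eta$ on $Y$, and every clump in
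$Y$ has at most $sk$ edges and so, by \eqref{e4}, contains at most $t=2^{2a+1}sk=o(\log n)$
copies of $K_r$.

A \emph{decomposition} of a graph is a partition of its edges into copies of $K_r$. We claim that
\begin{equation}\label{unique}
 \hbox{whp no small subgraph of $Y$ has two different decompositions.}
\end{equation}
Given two decompositions, delete their common cliques, and let $J$ be a maximal clump in what
remains. Then $J$ has two decompositions with no clique in common. Every degree in $J$ is a multiple
of $r-1$, and a vertex of degree $r-1$ would lie in the same clique in both. Hence
$|J|\ge(r-1)v(J)$. For $r\ge4$ this is excluded by $\cE$.

For $r=3$, explore $J$ as in the proof of Lemma~\ref{typ}, stopping at the first $j$ with
$|U_j|\ge2v(U_j)$. Initially $|U_0|-2v(U_0)=-3$. Each step adds either one vertex and two edges,
or no vertex and one or two edges. So there are at most three steps of the second kind, and together
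they add at least three edges. There are at most $16^j$ choices for the positions of the $e_i$,
and $2^j$ for the kinds of the steps. In the union bound from \eqref{kappa}, $U_0$ contributes at most
$(n\kappa p)^3$, each step of the first kind at most $n(\kappa p)^2=\kappa^2c\le1$, and the steps
of the second kind at most $((j+3)\kappa p)^3$ in total. The probability that $\cE$ holds and such a
$J$ exists is therefore at most
\[
 \sum_{j\ge2}32^j(j+3)^3(\kappa^2c)^{\max\{j,3\}}=O(c^3),
\]
proving \eqref{unique}.

Take $q=pe^{-3\eta}$ and $\pi=q^s\sim p^s$; this is legitimate since $\eta$ does not depend on
$\pi$. Let $S$ be a clump with $|\cF(S)|\le t$ and at most one decomposition. If a family
$\cC\subseteq\cF(S)$ covers $S$ then $s|\cC|\ge|S|$, with equality only for a decomposition. Since
$2^tq\le n^{-2/(r+1)+o(1)}\le\eta$, we have
\[
 \Pr(B_S)\le q^{|S|}(1+2^tq)\le q^{|S|}e^\eta\le(pe^{-2\eta})^{|S|}.
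\]
Thus whp every maximal clump in $Y$ is light, and Lemma~\ref{couple} gives the required coupling.

Conversely, suppose that $\pi\sim p^s$ and that whp $Y\subseteq G(n,p)$, but that $c\not\to0$. Let
$N=\binom{n-2}{r-2}$ and $y=Np^{s-1}=\Theta(c)$. Pass to a subsequence on which $p\to p_*<1$ and
$y\to y_*\in(0,\infty]$. We have
\[
 \E|Y|=\binom n2\bigl(1-(1-\pi)^N\bigr)\ge\binom n2\bigl(1-e^{-(1+o(1))py}\bigr)\to\infty.
\]
For $L\in\cH_\pi$, let $d_L\le s$ be the number of edges of $L$ in no other member of $\cH_\pi$. The
Efron--Stein inequality gives $\mathrm{Var}|Y|\le\E\sum_{L\in\cH_\pi}d_L^2\le s\E|Y|$, so whp
$|Y|\sim\E|Y|$. When $Y\subseteq G(n,p)$, every edge of $Y$ lies in a copy of $K_r$ in $G(n,p)$.
By Harris's Lemma, a given pair does so with probability at most $p(1-(1-p^{s-1})^N)$. Comparing
expectations,
\[
 1-e^{-(1+o(1))py}\le(1+o(1))\,p\bigl(1-(1-p^{s-1})^N\bigr).
\]
Divide by $p$ and let $n\to\infty$. If $y_*<\infty$ then $p_*=0$, and we obtain $y_*\le1-e^{-y_*}$,
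which is false. If $y_*=\infty$ then the left-hand side tends to $1/p_*\in(1,\infty]$, while the
right-hand side is at most $1+o(1)$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The heavy clumps cannot be ignored in the proof of Theorem~\ref{th1}. Take $F=C_4$, $p=p_x$ and
$\pi\sim p^4$. Then $G(n,p)$ contains on average $\mu=\Theta(\log^2n)$ copies of $K_{2,4}$. This
graph splits into two $4$-cycles in three ways, and a routine second moment calculation shows that whp
$Y_\pi$ contains at least $(3-o(1))\mu$ copies of it. So there is no coupling in which whp
$Y_\pi\subseteq G(n,p)$.
\end{remark}

\begin{remark}
If a constant factor may be lost, the coupling extends to every $F$. Suppose that, for some
constant $\delta>0$, we have $w(I)\le n^{-\delta}$ for all non-empty proper subgraphs $I$ of a copy
of $F$. By \eqref{sp} and Lemma~\ref{typ}, whp $Q\le\eta=o(1)$ on $Y$, and all clumps in $Y$ have
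at most $b=b(F,\delta)$ edges. For $\pi=\eps p^s$ with $\eps\le1$, such a clump satisfies
$\Pr(B_S)\le2^{2^b}\eps p^{|S|}$, so it is light if $\eps=\eps(F,\delta)>0$ is small enough.
Lemma~\ref{couple} then gives $Y_\pi\subseteq G(n,p)$ whp. Riordan~\cite{Rio} proved such a
statement for strictly 1-balanced $F$, with $p$ up to slightly beyond the factor threshold.
\end{remark}

\begin{remark}
Some condition on $F$ is needed in Theorem~\ref{th1}. For a triangle with a pendant edge, whp
$\Tc=n^{-3/4+o(1)}$, whereas a factor needs $n/4$ triangles, so whp $\Tf=\Omega(n^{-2/3})$. We do not
determine which $F$ violating \eqref{bal} satisfy $\Tf=\Tc$ whp.
\end{remark}

\end{document}
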